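\documentclass{amsart}
\usepackage{amssymb,latexsym,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Qco}{\textnormal{Qco}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dqc}{\mathcal{D}_{qc}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Flat generators without quasi-compactness]{Flat generators and derived categories of quasi-coherent sheaves without quasi-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


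\begin{abstract}
On a quasi-compact separated scheme, the quasi-coherent sheaves have a flat generator, and their derived category is the category of complexes with quasi-coherent cohomology. We show that both theorems fail for separated schemes that are not quasi-compact. The second fails already for bounded complexes on an open subscheme of an integral affine scheme, where an injective quasi-coherent sheaf can have $H^2\neq 0$. For a regular semiseparated scheme of finite dimension with a countable affine cover, we give a geometric condition that is necessary and sufficient for a flat generator to exist. It is also necessary and sufficient for the derived equivalence to hold after every affine base change. Finally, we show that the condition holds for smooth separated complex schemes of dimension at most three, and that it can fail in dimension four.
\end{abstract}

\maketitle

\section{Introduction}

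This article is about the role of quasi-compactness in the homological algebra of quasi-coherent sheaves. For any scheme $\X$, the category $\Qco(\X)$ is a Grothendieck category. To compute inside it, rather than among all $\OO_\X$-modules, one needs two things. There should be enough flat objects, so that tensor products can be derived. Also, the derived category $\D(\Qco(\X))$ should agree with the category $\Dqc(\X)$ of complexes of $\OO_\X$-modules with quasi-coherent cohomology. The standard theorem provides both.

\begin{theorem}\cite{BN,AJL,AJPV,murfet}\label{them-classical}
Assume $\X$ is quasi-compact and semiseparated. Then $\Qco(\X)$ has a flat generator, and the canonical functor
$$\Psi_\X : \D(\Qco(\X)) \to \Dqc(\X)$$
is an equivalence.
\end{theorem}

For separated schemes the equivalence is due to B\"okstedt and Neeman, and the flat generator to Alonso, Jerem\'ias and Lipman. The separation hypothesis is well understood. Verdier found a quasi-compact quasi-separated scheme for which $\Psi_\X$ is not an equivalence \cite[Expos\'e II, Appendice I]{SGA6}. Sl\'avik and \v{S}\v{t}ov\'i\v{c}ek proved that a quasi-compact quasi-separated scheme has a flat generator only if it is semiseparated \cite[Theorem~2.2]{SS}.

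Less is known about the other hypothesis. Hartshorne showed that $\Psi_\X$ is an equivalence on bounded below complexes whenever $\X$ is locally Noetherian \cite[Corollary~II.7.19]{RD}. Flat covers exist on every scheme \cite{EE}, but they are epimorphisms only when there is a flat generator. So we ask whether either half of Theorem~\ref{them-classical} holds for all separated schemes. We have not found an answer in the literature. The answer is no in both cases, and for regular schemes the two failures turn out to have the same cause.

We describe the results below, in the order in which they are proved. The schemes become more special as we go: first arbitrary, then regular, and finally smooth over $\C$.

\subsection{Injective sheaves with nonzero cohomology}
In Section~\ref{sec-injectives} we construct an open subscheme $\X$ of an integral affine scheme, and an injective object $I$ of $\Qco(\X)$, with $H^2(\X,I)\neq 0$. See Theorem~\ref{them-integral}. So sheaf cohomology on a separated scheme cannot in general be computed by injective resolutions in $\Qco(\X)$, and $\Psi_\X$ need be neither full nor essentially surjective. The local input is Verdier's observation that an injective module over a non-Noetherian ring can have nonzero higher local cohomology. Verdier exploited this by gluing two affine schemes in a non-separated way. We instead form a product of infinitely many injectives, and obtain a nonzero $\varprojlim^1$ class.

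\subsection{Schemes with bounded hulls}
Section~\ref{sec-hulls} goes in the positive direction. We consider a condition modeled on holomorphic convexity, which holds trivially for quasi-compact schemes. For semiseparated schemes with a countable affine cover it yields a flat generator (Theorem~\ref{them-generator}). With a bound on dimension, the flat generators then give the unbounded equivalence (Theorem~\ref{them-equivalence}). The basic step adapts to complexes the pullback construction of flat sheaves in \cite[Lemma~A.1]{EP}, which was suggested by Neeman.

\subsection{The criterion for regular schemes}
Let $\Y$ be connected, regular and semiseparated, of finite dimension and with a countable affine cover. Theorem~\ref{them-criterion} shows that three statements are equivalent. The first is that $\Qco(\Y)$ has a flat generator. The second is that $\Psi_\X$ is an equivalence for every scheme $\X$ affine over $\Y$. The third is that an open subset of $\Y$ is quasi-compact whenever it is obtained from a quasi-compact one by adding points of codimension at least two. As in \cite{SS}, the obstruction to a flat generator is that flat sheaves inherit Hartogs' extension property from the structure sheaf.

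\subsection{Smooth separated schemes}
It is not obvious that a smooth \emph{separated} scheme can violate the third statement. In Section~\ref{sec-smooth} we show that over $\C$ this is impossible in dimension at most three, and that it happens in dimension four. See Theorem~\ref{them-dimension}. The example is built from a surface with infinitely many $(-1)$-curves. Passing to a torus torsor in order to separate infinitely many birational models is a device familiar from Cox rings and from cluster varieties \cite{GHK}.

\section{Preliminaries}

Throughout, $\X$ and $\Y$ are semiseparated schemes, meaning that their diagonals are affine. Consequently, any morphism to them from an affine scheme is an affine morphism. We say that a scheme is of \textbf{countable type} if it has a countable affine open cover.

\emph{The word ``sheaf'' means ``quasi-coherent sheaf'' unless we say otherwise. An injective sheaf is an injective object of $\Qco(\X)$. On the other hand, $H^i(\X,-)$ and $\Ext^i_{\OO_\X}$ are always computed among all $\OO_\X$-modules.}

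The facts in this section are standard, and we refer to \cite{stacks} for them.

\subsection{Derived categories}\label{subsec-derived}
Our differentials raise degree. We write $\D(\X)$ for the derived category of all $\OO_\X$-modules, and $\Dqc^{\leq n}(\X)$ for the objects of $\Dqc(\X)$ with no cohomology above degree $n$.

For a ring $A$ we have $\Dqc(\Spec A)\cong\D(A)$. Every $K\in\Dqc(\X)$ is the homotopy limit of its truncations $\tau^{\geq -n}K$. If $g$ is quasi-compact and quasi-separated then $Rg_*$ preserves $\Dqc$. If $g$ is affine, then $H^i(Rg_*K)=g_*H^i(K)$ for $K$ in $\Dqc$, and on sheaves $g_*$ commutes with arbitrary base change. If $g$ is flat and affine, then $g_*$ preserves flat sheaves. It also preserves injective sheaves, since its left adjoint is exact.

By a theorem of Gabber, $\Qco(\X)$ is a Grothendieck category, so it has products. Every complex of sheaves is quasi-isomorphic to a K-injective complex of injective sheaves, and $\D(\Qco(\X))$ satisfies Brown representability; see \cite{AJS,stacks}. Any generating set of $\Qco(\X)$ generates $\D(\Qco(\X))$ as a localizing subcategory.

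\subsection{Flat sheaves}
A map from a finitely presented module to a flat module factors through a finite free module. The colimit of a sequence of maps, each of which factors through a free module, is flat. A countably presented flat module has projective dimension at most one. We call a flat sheaf \textbf{small} if its module of sections over each affine open is countably presented. The small flat sheaves form a set up to isomorphism.

On a quasi-compact semiseparated scheme, every sheaf is a filtered colimit of finitely presented sheaves. There, filtered colimits commute with cohomology, and with $\Hom(A,-)$ for finitely presented $A$.

\subsection{Increasing unions}
If $\X$ is the union of open sets $V_0\subseteq V_1\subseteq\cdots$, then for any sheaf of abelian groups $M$ there is the Milnor exact sequence
\begin{equation}\label{eq-milnor}
0\to {\varprojlim}^1 H^{i-1}(V_n,M)\to H^i(\X,M)\to \varprojlim H^i(V_n,M)\to 0 .
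\end{equation}

\section{Injective sheaves with nonzero cohomology}\label{sec-injectives}

An extension of quasi-coherent modules is quasi-coherent, so an injective sheaf $I$ always has $H^1(\X,I)=0$. Our goal here is to show that $H^2(\X,I)$ need not vanish. The following lemma will be used again in Section~\ref{sec-regular}.

\begin{lemma}\label{lemma-product}
Let $\X$ be the union of quasi-compact opens $V_0\subseteq V_1\subseteq\cdots$. Let $s$ be a section of a line bundle $\LL$ on $V_0$ whose nonvanishing locus $W$ is affine. Suppose that for each $n\geq0$ we have an injective sheaf $I_n$ on $\X$ and a class $\xi_n\in H^1(V_n,I_n)$ such that
\begin{enumerate}
\item $H^1(V_{n+1},I_n)=0$, and
\item $s^n\cdot\xi_n|_{V_0}\neq 0$ in $H^1(V_0,I_n\otimes\LL^n)$.
\end{enumerate}
Then the product $I$ of the $I_n$ in $\Qco(\X)$ is an injective sheaf with $H^2(\X,I)\neq0$.
\end{lemma}

\begin{proof}
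A product of injectives is injective. Let $i_n:I_n\to I$ and $p_n:I\to I_n$ be the inclusions and projections. Suppose $H^2(\X,I)=0$. By \eqref{eq-milnor} we have $\varprojlim^1H^1(V_n,I)=0$, so there are classes $\eta_n\in H^1(V_n,I)$ with
$$\eta_n-\eta_{n+1}|_{V_n}=i_n(\xi_n)$$
for all $n$. Restricting to $V_0$ and adding gives
$$\eta_0=i_0(\xi_0)|_{V_0}+\cdots+i_n(\xi_n)|_{V_0}+\eta_{n+1}|_{V_0}.$$
Now $p_n(\eta_{n+1})=0$ by (1). Hence $p_n(\eta_0)=\xi_n|_{V_0}$ for every $n$.

On $V_0$, the colimit of the sheaves $I\otimes\LL^c$ along multiplication by $s$ is the direct image of $I|_W$. Since $V_0$ is quasi-compact,
$$\varinjlim_c H^1(V_0,I\otimes\LL^c)=H^1(W,I)=0.$$
So $s^c\eta_0=0$ for some $c$. Applying $p_c$ contradicts (2).
\end{proof}

Next we need an integral version of Verdier's local example. Let $k$ be a field, $P=k[x,y,z]$ and $\m=(x,y,z)$.

\begin{lemma}\label{lemma-domain}
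There are a domain $C\supseteq P$ and an injective $C$-module $J$ such that no power of $x$ annihilates the local cohomology $H^2_\m(J)$.
\end{lemma}

\begin{proof}
Let $E$ be the injective hull of $P/\m$ over $P$, and choose an exact sequence $0\to N\to L\to E\to0$ with $L$ free. Let $C$ be the $P$-subalgebra generated by $N$ in the polynomial ring $\operatorname{Sym}_P(L)$. It is a graded domain whose degree one part is $N$. So the injective $C$-module $J=\Hom_P(C,E)$ has $\Hom_P(N,E)$ as a direct summand over $P$. In the exact sequence
$$0\to \widehat{P}\to\Hom_P(L,E)\to\Hom_P(N,E)\to0,$$
where $\widehat P=\Hom_P(E,E)$ is the $\m$-adic completion, the middle term is injective over $P$. Therefore $H^2_\m(\Hom_P(N,E))\cong H^3_\m(\widehat P)\cong E$, which is a faithful $P$-module.
\end{proof}

\begin{theorem}\label{them-integral}
Let $C$ be as in Lemma~\ref{lemma-domain}, let $B=C[t_1,t_2,\dots]$, and let
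$$\X=\Spec B\setminus V(x,y,z,t_1,t_2,\dots).$$
Then $\X$ is integral, separated and of countable type, and it has an injective sheaf $I$ with $H^2(\X,I)\neq0$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lemma-product} with $\LL=\OO$, $s=x$ and
$$V_n=D(x)\cup D(y)\cup D(z)\cup D(t_1)\cup\cdots\cup D(t_n).$$
Set $B_n=B[t_{n+1}^{-1}]$ and $T_n=\Spec B_n\subseteq V_{n+1}$. The $B_n$-module $J_n=\Hom_C(B_n,J)$ is injective. So its direct image $I_n$ under $T_n\to\X$ is an injective sheaf. We have $H^1(V,I_n)=H^1(V\cap T_n,J_n)$ for every open $V$, and this vanishes for $V=V_{n+1}$.

Regard $J$ as a $B_n$-module through the $C$-algebra map $B_n\to C$ that sends $t_{n+1}$ to $1$ and every other $t_i$ to $0$. This map induces a $B_n$-linear embedding $J\to J_n$, which is split over $C$ by evaluation at $1$. The localizations of $J$ at $t_1,\dots,t_n$ vanish, so the \v{C}ech complexes show that
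$$H^1(V_n\cap T_n,J)\cong H^1(V_0\cap T_n,J)=H^2_\m(J).$$
Choose an element of this group that is not killed by $x^n$, and let $\xi_n$ be its image in $H^1(V_n,I_n)$. The map $H^2_\m(J)\to H^2_\m(J_n)=H^1(V_0,I_n)$ is a split monomorphism. Hence $x^n\xi_n|_{V_0}\neq0$, as required.
\end{proof}

\begin{corollary}\label{cor-BN}
If $\X$ has an injective sheaf $I$ with $H^2(\X,I)\neq0$, then $\Psi_\X$ is not full on bounded complexes, and its essential image omits a bounded complex. In particular this happens for the separated scheme of Theorem~\ref{them-integral}.
\end{corollary}

\begin{proof}
A nonzero class is a morphism $\xi:\OO_\X\to I[2]$ in $\Dqc(\X)$, whereas there is no nonzero such morphism in $\D(\Qco(\X))$. The fiber of $\xi$ has cohomology $I$ in degree $-1$ and $\OO_\X$ in degree $0$, and it is not the direct sum of its shifted cohomology sheaves. But any complex of sheaves with this cohomology does split in $\D(\Qco(\X))$, because $I$ is injective.
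\end{proof}

\section{Flat generators for schemes with bounded hulls}\label{sec-hulls}

We say that $\X$ has \textbf{bounded hulls} if, for every quasi-compact open $U$, the inclusion $U\to\X$ factors through an affine morphism $T\to\X$ whose image lies in a quasi-compact open set. The universal choice of $T$ is the relative spectrum of the direct image of $\OO_U$, and we think of its image as the hull of $U$. By base change, a scheme that is affine over a scheme with bounded hulls again has bounded hulls.

\subsection{Constructing flat sheaves}
The first lemma extends a flat sheaf to a larger open set. The extension changes the sheaf, but it retains any finitely presented part of it over a smaller open set.

\begin{lemma}\label{lemma-extension}
Let $W$ be quasi-compact and semiseparated, and let $U\subseteq V\subseteq W$ be quasi-compact opens. Suppose $U\to W$ factors through an affine morphism $t:T\to W$ with image in $V$. Let $K\in\Dqc^{\leq0}(W)$, let $F$ be a flat sheaf on $V$, and let $f:F\to K|_V$ be a morphism in $\D(V)$.

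Then there are a flat sheaf $G$ on $W$ and a morphism $g:G\to K$ with the following property. For every map $a:A\to F$ with $A$ finitely presented on $V$, there is a map $b:A|_U\to G|_U$ with $gb=fa$ in $\D(U)$.
\end{lemma}

\begin{proof}
Let $j:V\to W$ be the inclusion. Form a triangle
$$Q\to K\oplus Rj_*F\to Rj_*(K|_V)\to Q[1],$$
where the second map has as components the unit and $-Rj_*f$. Over $V$ the unit is an isomorphism. So $Q|_V\cong F$, and under this identification $Q|_V\to K|_V$ is $f$. Put $G_0=\tau^{\leq0}Q$. Then $G_0|_V=F$ as well.

Cover $W$ by affine opens $W_1,\dots,W_r$. Suppose $G_{k-1}\in\Dqc^{\leq0}(W)$ has been defined, and let $i:W_k\to W$ be the inclusion. As $W_k$ is affine, there are a free sheaf $L$ on $W_k$ and a morphism $L\to i^*G_{k-1}$ that is surjective on $H^0$. Define $G_k$ by a triangle of the same kind,
\begin{equation}\label{eq-pullback}
G_k\to G_{k-1}\oplus i_*L\to Ri_*i^*G_{k-1}\to G_k[1].
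\end{equation}
Since $i$ is affine, the third term lies in $\Dqc^{\leq0}(W)$ and the second map is surjective on $H^0$. Thus $G_k\in\Dqc^{\leq0}(W)$. Also $G_k|_{W_k}\cong L$. Over any open set where $G_{k-1}$ is a flat sheaf, the second map in \eqref{eq-pullback} is an epimorphism of flat sheaves, so there $G_k$ is a flat sheaf too. By induction, $G_k$ is a flat sheaf on $V\cup W_1\cup\cdots\cup W_k$. We take $G=G_r$, and let $g$ be the composite $G_r\to\cdots\to G_0\to K$.

It remains to construct $b$. We view $t$ as a morphism to $V$, and lift $t^*a:t^*A\to t^*G_0$ successively to each $t^*G_k$. Over $V$, the triangle \eqref{eq-pullback} is a short exact sequence of flat sheaves, so it stays exact after applying $t^*$. The scheme $T_k=t^{-1}(W_k)$ is affine, because $T\to W$ is affine. Let $i':T_k\to T$ be the inclusion, and let $L'$ be the pullback of $L$ to $T_k$. By affine base change, $t^*G_k$ is the fiber product of
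$$t^*G_{k-1}\longrightarrow i'_*\big(t^*G_{k-1}|_{T_k}\big)\longleftarrow i'_*L'.$$
So to lift a map $t^*A\to t^*G_{k-1}$ to $t^*G_k$, it is enough to lift its restriction to $T_k$ along the epimorphism $L'\to t^*G_{k-1}|_{T_k}$. That restriction is a map from a finitely presented module to a flat module. It factors through a free module, and therefore it lifts.

We obtain a lift $t^*A\to t^*G$ of $t^*a$. Its pullback along $U\to T$ is the desired $b$.
\end{proof}

\begin{proposition}\label{prop-flat}
Assume $\X$ is of countable type and has bounded hulls. Let $K\in\Dqc^{\leq0}(\X)$, and let $m$ be a section of $H^0(K)$ over an affine open $U_0$. Then there are a small flat sheaf $F$ and a morphism $F\to K$ such that $m$ is the image of a section of $F$ over $U_0$.
\end{proposition}

\begin{proof}
Put $U_1=U_0$. Choose quasi-compact opens $U_1\subseteq U_2\subseteq\cdots$ with union $\X$, such that each $U_n\to\X$ factors through an affine morphism with image in $U_{n+1}$. For $n=0$ the inclusion itself is such a morphism.

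For $n\geq0$ we construct on $U_{n+1}$ a finitely presented sheaf $A_n$, a flat sheaf $F_n$ and morphisms
$$A_n\xrightarrow{a_n}F_n\xrightarrow{f_n}K|_{U_{n+1}}.$$
We also construct maps $u_n:A_n|_{U_n}\to A_{n+1}|_{U_n}$ which locally factor through free sheaves and satisfy $f_{n+1}a_{n+1}u_n=f_na_n$ in $\D(U_n)$.

Start with $A_0=F_0=\OO_{U_0}$ and $a_0=1$, and let $f_0$ correspond to $m$. Given stage $n$, apply Lemma~\ref{lemma-extension} to $U_n\subseteq U_{n+1}\subseteq U_{n+2}$. It gives $F_{n+1}$, $f_{n+1}$ and a map $b:A_n|_{U_n}\to F_{n+1}|_{U_n}$ with $f_{n+1}b=f_na_n$. Write $F_{n+1}$ as a filtered colimit of finitely presented sheaves $B_\lambda$ on $U_{n+2}$. Then $b$ lifts to some $B_\lambda|_{U_n}$. On each member of a finite affine cover of $U_n$, the map $b$ factors through a finite free sheaf. After increasing $\lambda$, these finitely many factorizations lift to $B_\lambda$ and agree with the chosen lift of $b$. We let $A_{n+1}=B_\lambda$, and let $u_n$ be that lift.

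Let $A_n'$ be the extension by zero of $A_n|_{U_n}$ to $\X$. This is an $\OO_\X$-module, usually not quasi-coherent. Let $F$ be the colimit of the maps $A_n'\to A_{n+1}'$ induced by the $u_n$. On $U_k$ we have $F=\varinjlim_{n\geq k}A_n|_{U_k}$. So $F$ is quasi-coherent, and is countably presented on affine opens. It is flat because on each stalk the transition maps factor through free modules.

By adjunction, the $f_na_n$ give compatible morphisms $A_n'\to K$ in $\D(\X)$. The exact sequence
$$0\to\bigoplus_n A_n'\xrightarrow{1-u}\bigoplus_n A_n'\to F\to0$$
shows that they all factor through one morphism $F\to K$. The section $1$ of $A_0$ maps to $m$.
\end{proof}

\begin{theorem}\label{them-generator}
Assume $\X$ is of countable type and has bounded hulls. Then the small flat sheaves generate $\Qco(\X)$. Moreover, $\Ext^i_{\OO_\X}(N,I)=0$ for every sheaf $N$, every injective sheaf $I$ and every $i>0$.
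\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop-flat} with $K$ a sheaf. We prove the second by induction on $i$. It holds for $i=1$, since extensions of quasi-coherent modules are quasi-coherent. Let $i\geq2$, and let $K$ be the fiber of a morphism $\xi:N\to I[i]$. Then $K\in\Dqc^{\leq0}(\X)$ and $H^0(K)=N$. A direct sum of morphisms from Proposition~\ref{prop-flat} gives a sheaf $F$ and an epimorphism $F\to N$ that factors through $K$. So $\xi$ vanishes on $F$, and hence comes from $\Ext^{i-1}_{\OO_\X}(\ker(F\to N),I)$. This group is zero by induction.
\end{proof}

\subsection{The unbounded derived category}
To pass to unbounded complexes we need a uniform bound on the projective dimension of the generators. Note that $\X$ is not assumed to be locally Noetherian in the next theorem.

\begin{theorem}\label{them-equivalence}
Assume $\Y$ is locally Noetherian, of finite Krull dimension and of countable type, and that it has bounded hulls. Then $\Psi_\X$ is an equivalence for every affine morphism $\pi:\X\to\Y$.
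\end{theorem}

\begin{proof}
Proposition~\ref{prop-flat} and Theorem~\ref{them-generator} apply to $\X$. Let $d=\dim\Y$, and let $F$ be a small flat sheaf on $\X$.

For a sheaf $M$, the $q$th cohomology sheaf of $R\pi_*R\mathcal{H}om(F,M)$ is associated to the presheaf $O\mapsto\Ext^q_{\OO_{\pi^{-1}O}}(F,M)$. When $O$ is affine this group vanishes for $q>1$, because the sections of $F$ over $\pi^{-1}O$ have projective dimension at most one. By Grothendieck's vanishing theorem and \eqref{eq-milnor}, sheaves of abelian groups on $\Y$ have no cohomology above degree $d+1$. Therefore $\Ext^i_{\OO_\X}(F,M)=0$ for $i>d+2$. Writing a complex as the homotopy limit of its truncations, we deduce that
\begin{equation}\label{eq-amplitude}
\Hom_{\D(\X)}(F,K)=0\quad\text{for all }K\in\Dqc^{\leq-d-4}(\X).
\end{equation}

Now let $I$ be any complex of injective sheaves. We claim that the homotopy classes of chain maps $F\to I$ are exactly the morphisms $F\to I$ in $\D(\X)$. If $I$ is bounded below, this follows from Theorem~\ref{them-generator}. In general, we replace $I$ by its subcomplex of terms in degrees $\geq-n$. For large $n$ this changes neither group, by \eqref{eq-amplitude}, and the claim follows.

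Taking $I$ to be K-injective, we see that $\Psi_\X$ is bijective on morphisms out of all shifts of $F$. The small flat sheaves generate $\D(\Qco(\X))$ as a localizing subcategory, and $\Psi_\X$ preserves coproducts. So $\Psi_\X$ is fully faithful.

By Brown representability, $\Psi_\X$ has a right adjoint. Let $K$ be the cone of the counit at some object of $\Dqc(\X)$. Since $\Psi_\X$ is fully faithful, there is no nonzero morphism from a small flat sheaf to any shift of $K$. Applying Proposition~\ref{prop-flat} to $\tau^{\leq0}(K[n])$ gives $H^n(K)=0$ for all $n$. So the counit is an isomorphism, and $\Psi_\X$ is essentially surjective.
\end{proof}

\section{The criterion for regular schemes}\label{sec-regular}

We now assume that $\Y$ is connected, regular and of countable type. In particular it is integral and locally Noetherian. We will see that for such schemes the results of Section~\ref{sec-hulls} have converses.

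Let $U$ be a nonempty quasi-compact open subset. The irreducible components of $\Y\setminus U$ of codimension one form a locally finite family, so their union is the support of an effective Cartier divisor. We write $U^+$ for the complement of this divisor. Then $U\subseteq U^+$, the inclusion $U^+\to\Y$ is affine, and every point of $U^+\setminus U$ has codimension at least two.

For the next two propositions, suppose that $V=U^+$ is \emph{not} quasi-compact. We fix the following notation.

Write $V$ as the union of quasi-compact opens $U=V_0\subsetneq V_1\subsetneq\cdots$, and choose points $y_n\in V_{n+1}\setminus V_n$. Let $(A_n,\m_n)$ be the local ring at $y_n$. Choose a nonempty affine open $W\subseteq U$. The inclusion $W\to V$ is affine, and the punctured spectrum of a regular local ring of dimension at least two is not affine. So $V\setminus W$ has pure codimension one. It is therefore the zero set of a section $s$ of a line bundle $\LL$ on $V$. Let $f_n\in\m_n$ be a local equation for $s$ at $y_n$. Note that $f_n\neq0$.

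\begin{proposition}\label{prop-no-flats}
There is a coherent ideal sheaf on $\Y$ that is not a quotient of the kernel of any map between flat sheaves. In particular, it is not a quotient of a flat sheaf, nor a cohomology sheaf of a complex of flat sheaves.
\end{proposition}

\begin{proof}
Coherent ideals extend from $V$ to $\Y$, so we may work on $V$. By Krull's intersection theorem there are integers $e_n$ with $f_n^n\notin\m_n^{e_n}$. Let $\mathcal{P}_n$ be the ideal of the closure of $y_n$ in $V$. This closure misses $V_n$, so the intersection
$$\mathcal{J}=\bigcap_n\mathcal{P}_n^{e_n}$$
is locally a finite one. Thus $\mathcal{J}$ is coherent, $\mathcal{J}|_U=\OO_U$, and $\mathcal{J}_{y_n}\subseteq\m_n^{e_n}$.

Let $F$ be flat, and let $O\subseteq V$ be an affine open. By normality, $\OO(O\cap U)=\OO(O)$. Tensoring the sheaf condition for a finite affine cover of $O\cap U$ with the flat module $F(O)$ gives $F(O\cap U)=F(O)$; compare \cite[Lemma~2.1]{SS}. So sections of $F$ over $U$ extend uniquely to $V$. The same is then true of $N\otimes\LL^c$, for any $c$ and any kernel $N$ of a map of flat sheaves.

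Suppose $\varphi:N\to\mathcal{J}$ is an epimorphism. As $W$ is affine, $1\in\mathcal{J}(W)$ lifts to $N(W)$. As $U$ is quasi-compact, the product of this lift with some power $s^c$ extends to a section of $N\otimes\LL^c$ over $U$, and hence over $V$. Its image under $\varphi$ is a section of $\mathcal{J}\otimes\LL^c\subseteq\LL^c$ that agrees with $s^c$ on $W$. Since $V$ is integral, this image is $s^c$. So $f_n^c\in\m_n^{e_n}$ for all $n$, which is false for $n=c$.
\end{proof}

By Hartshorne's theorem \cite[Corollary~II.7.19]{RD}, injective sheaves on $V$ itself have no higher cohomology. However, a square-zero thickening is enough to change this.

\begin{proposition}\label{prop-thickening}
There is a sheaf $\mathcal{E}$ on $V$ such that the scheme $\X=(V,\OO_V\oplus\mathcal{E})$, where $\mathcal{E}^2=0$, has an injective sheaf $I$ with $H^2(\X,I)\neq0$.
\end{proposition}

\begin{proof}
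Let $\iota_n:\Spec A_n\to V$ be the canonical morphism. It is flat and affine, and its image lies in $V_{n+1}$. The radical ideal of $\iota_n^{-1}(V\setminus U)$ has height at least two and contains $f_n$. Choose $g_n$ in this ideal so that $(f_n,g_n)$ has height two. Extend $f_n,g_n$ to a system of parameters, and let $R_n$ be the quotient of $A_n$ by the remaining parameters. Then $R_n$ is Cohen--Macaulay of dimension two, with system of parameters $f_n,g_n$. The preimages of $V_0$ and of $V_n$ in $\Spec R_n$ contain $D(f_n)\cup D(g_n)$ and omit the closed point. So both are the punctured spectrum.

Let $E_n$ be the injective hull of $A_n/\m_n$, and let $M_n=\Hom_{A_n}(R_n,E_n)$. By Matlis duality, $\Hom_{A_n}(M_n,E_n)$ is the completion $\widehat{R}_n$. We set
$$\mathcal{E}=\bigoplus_n\iota_{n*}M_n.$$
Then $\X\times_V\Spec A_n=\Spec B_n$, where $B_n=A_n\oplus\mathcal{E}_{y_n}$ has $M_n$ as a direct summand over $A_n$. So the injective $B_n$-module $J_n=\Hom_{A_n}(B_n,E_n)$ has $\widehat{R}_n$ as a direct summand over $A_n$.

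Let $I_n$ be the direct image of $J_n$ under the flat affine morphism $\Spec B_n\to\X$. It is an injective sheaf, and $H^1(O,I_n)=H^1(\iota_n^{-1}O,J_n)$ for each open set $O$. This is zero for $O=V_{n+1}$. For $O=V_n$ and $O=V_0$ it has the direct summand $H^2_{\m_n}(\widehat{R}_n)$, on which the restriction map is the identity. Let $\xi_n$ be the \v{C}ech class of $1/(f_n^{n+1}g_n)$ in this summand. Since $f_n,g_n$ is a regular sequence on $\widehat{R}_n$, we have $f_n^n\xi_n\neq0$. Now Lemma~\ref{lemma-product} applies.
\end{proof}

We can now combine the two directions.

\begin{theorem}\label{them-criterion}
Let $\Y$ be a connected regular semiseparated scheme of countable type and of finite Krull dimension. The following are equivalent.
\begin{enumerate}
\item $U^+$ is quasi-compact for every nonempty quasi-compact open $U\subseteq\Y$.
\item $\Qco(\Y)$ has a flat generator.
\item Every coherent ideal sheaf is a cohomology sheaf of some complex of flat sheaves.
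\item $\Psi_\X:\D(\Qco(\X))\to\Dqc(\X)$ is an equivalence for every scheme $\X$ affine over $\Y$.
\item $H^2(\X,I)=0$ for every scheme $\X$ affine over $\Y$ and every injective sheaf $I$ on $\X$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then taking $T=U^+$ shows that $\Y$ has bounded hulls. So (2) and (4) follow from Theorems~\ref{them-generator} and~\ref{them-equivalence}. Taking flat resolutions shows that (2) implies (3), and (3) implies (1) by Proposition~\ref{prop-no-flats}. Next, (4) implies (5) by Corollary~\ref{cor-BN}. Finally, (5) implies (1) by Proposition~\ref{prop-thickening}, since the composite $\X\to U^+\to\Y$ there is affine.
\end{proof}

\section{Smooth separated schemes}\label{sec-smooth}

In this last section $\Y$ is a connected separated scheme, smooth over $\C$ and of countable type. Smoothness includes being locally of finite type, but not being quasi-compact. We determine the dimensions in which the conditions of Theorem~\ref{them-criterion} are automatic.

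\subsection{Dimension at most three}
In the following proof only, $H^*(-)$ denotes singular cohomology of the complex points with rational coefficients, and $b_q$ is the $q$th Betti number.

\begin{proposition}\label{prop-three}
If $d=\dim\Y\leq3$, then $U^+$ is quasi-compact for every nonempty quasi-compact open $U$.
\end{proposition}

\begin{proof}
Put $Z=U^+\setminus U$. It is empty if $d\leq1$. Otherwise its irreducible components are points or curves, and curves occur only if $d=3$.

We first bound the number of curves. Let $d=3$, and let $V$ be a quasi-compact open with $U\subseteq V\subseteq U^+$. Suppose $V\setminus U$ has $N$ components of dimension one. The group $H^q(V,U)$ is the Borel--Moore homology of $V\setminus U$ in degree $6-q$. So it is zero for $q<4$, and for $q=4$ it has the $N$ curves as a basis. We get $H^2(V)\cong H^2(U)$ and an exact sequence
$$H^3(U)\to\Q^N\to H^4(V).$$

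By the theorems of Nagata and Hironaka, $V$ is open in a smooth proper threefold $\overline{V}$. Let $D=\overline{V}\setminus V$, and let
$$\Lambda=\ker\big(H^2(\overline{V})\to H^2(D)\big).$$
The class of each curve is the restriction of the class of its closure, so the image of $\Q^N$ lies in the image of $H^4(\overline{V})\to H^4(V)$. By Poincar\'e--Lefschetz duality, the latter image is the cokernel of $H_2(D)\to H_2(\overline{V})$, which is dual to $\Lambda$. Hence $N\leq b_3(U)+\dim\Lambda$.

Let $\Lambda_0$ be the kernel of $\Lambda\to H^2(V)$. Its elements are combinations of classes of two-dimensional components of $D$, and they restrict to zero on $D$. So $\alpha\cup\beta=0$ for all $\alpha,\beta\in\Lambda_0$. Choose a birational morphism to $\overline{V}$ from a smooth projective threefold, with an ample class $h$. Pullback embeds $\Lambda_0$ as a totally isotropic space of $(1,1)$-classes for the form $(\alpha,\beta)\mapsto\alpha\beta h$. By the Hodge index theorem, this form is nondegenerate on real $(1,1)$-classes and has exactly one positive eigenvalue. Thus $\dim\Lambda_0\leq1$, and
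$$N\leq b_3(U)+b_2(U)+1.$$
The bound does not depend on $V$. So $Z$ contains only finitely many curves.

Each of these curves is quasi-compact. Indeed it is separated, so its normalization is an open subscheme of a smooth projective curve. Thus, for $d=2$ or $3$, there is a quasi-compact open $U'$ with $U\subseteq U'\subseteq U^+$ such that $U^+\setminus U'$ is a discrete set of closed points. Adding any $N$ of these points to $U'$ gives a connected open set $V$ and an exact sequence
$$H^{2d-1}(U')\to\Q^N\to H^{2d}(V).$$
The last group has dimension at most one, so $N\leq b_{2d-1}(U')+1$. Hence $U^+\setminus U'$ is finite, and $U^+$ is quasi-compact.
\end{proof}

\subsection{An example in dimension four}

\begin{proposition}\label{prop-four}
There is a connected smooth separated $\C$-scheme $\Y$ of dimension four and of countable type which is not quasi-compact, but which satisfies $\Y=U^+$ for a quasi-compact open $U$.
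\end{proposition}

\begin{proof}
Let $S$ be a smooth projective surface with infinitely many $(-1)$-curves. For example, we may take the blow-up of the plane at nine very general points \cite{nagata}; see also \cite[Exercise~V.4.15]{hartshorne}. Let $\LL_1=\omega_S^{-1}$ and let $\LL_2$ be ample. By adjunction, $\LL_1$ has degree one on every $(-1)$-curve. A $(-1)$-curve is determined by its numerical class, so by the Hodge index theorem only finitely many of them have a given $\LL_2$-degree. We can therefore choose $(-1)$-curves $E_1,E_2,\dots$ whose degrees $d_n=\LL_2\cdot E_n$ are pairwise distinct.

Let $U\to S$ be the $\mathbb{G}_m^2$-torsor whose points are pairs consisting of a nonzero vector of $\LL_1$ and a nonzero vector of $\LL_2$ over the same point. Let $\pi_n:S\to S_n$ contract $E_n$ to a point $p_n$ of a smooth projective surface. The line bundles
$$\LL_1(E_n)\quad\text{and}\quad\LL_2(d_nE_n)$$
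have degree zero on $E_n$, so they descend to $S_n$. Let $U_n\to S_n$ be the corresponding $\mathbb{G}_m^2$-torsor. Over $S\setminus E_n=S_n\setminus\{p_n\}$, the torsors $U$ and $U_n$ are canonically isomorphic. We define $\Y$ by gluing each $U_n$ to $U$ along this isomorphism. Thus, for $m\neq n$, the intersection $U_m\cap U_n$ is the part of $U$ over $S\setminus(E_m\cup E_n)$.

The scheme $\Y$ is connected, smooth, of dimension four and of countable type. The complement of $U$ is the disjoint union of the fibers $Z_n$ of $U_n$ over $p_n$. These have codimension two, so $U^+=\Y$. Among the open sets $U,U_1,U_2,\dots$, only $U_n$ meets $Z_n$. So $\Y$ is not quasi-compact.

It remains to show that $\Y$ is separated. Put $U_0=U$, $S_0=S$, $\pi_0=1$, $E_0=\emptyset$ and $d_0=0$. Each $U_n$ is separated, so it is enough to show that the immersion $U_m\cap U_n\to U_m\times U_n$ is proper for distinct $m,n\geq0$. We use the valuative criterion. Let $R$ be a discrete valuation ring over $\C$ with fraction field $K$. Take a $K$-point of $U_m\cap U_n$ that extends to an $R$-point of $U_m$ and to an $R$-point of $U_n$.

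Its image in $S$ extends to a morphism $\sigma:\Spec R\to S$. The $K$-point itself is a pair of nonzero elements $\ell_i\in\sigma^*\LL_i\otimes_RK$, for $i=1,2$. Let $v_i$ be the order of $\ell_i$ with respect to the lattice $\sigma^*\LL_i$. Let $a_n\geq0$ be the order along $\sigma$ of a local equation of $E_n$, which is finite, and define $a_m$ in the same way. The $R$-point of $U_n$ lies over $\pi_n\sigma$, because $S_n$ is separated. So $\ell_1$ and $\ell_2$ generate $\sigma^*\LL_1(E_n)$ and $\sigma^*\LL_2(d_nE_n)$ respectively. The same reasoning applies to $m$, and we obtain
$$(a_n,d_na_n)=(-v_1,-v_2)=(a_m,d_ma_m).$$
Since $d_m\neq d_n$, this forces $a_m=a_n=v_1=v_2=0$. So $\sigma$ avoids $E_m\cup E_n$, and $(\ell_1,\ell_2)$ is an $R$-point of $U$ over $\sigma$. This is the required $R$-point of $U_m\cap U_n$.
\end{proof}

Combining these two propositions with Section~\ref{sec-regular} and Corollary~\ref{cor-BN}, we arrive at our final result.

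\begin{theorem}\label{them-dimension}
Consider connected separated schemes $\Y$ that are smooth over $\C$ and of countable type.
\begin{enumerate}
\item If $\dim\Y\leq3$, then $\Qco(\Y)$ has a flat generator, and $\D(\Qco(\X))\to\Dqc(\X)$ is an equivalence for every scheme $\X$ affine over $\Y$.
\item There is such a scheme $\Y$ of dimension four with a coherent ideal sheaf that is not a quotient of any flat quasi-coherent sheaf. It has a square-zero thickening $\X$ for which $\D(\Qco(\X))\to\Dqc(\X)$ is neither full nor essentially surjective.
\end{enumerate}
\end{theorem}

\begin{remark}
We have proved the necessity of bounded hulls only for regular schemes, and the bound on the dimension only over $\C$. We do not claim either statement in greater generality.
\end{remark}

\end{document}
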